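\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title{Which empirical means can be accelerated?\\
Reweighting, thinning and the discrepancy of a random sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\scshape Abstract:} Fix a probability measure $\mu$ and a class $\F$ of
integrands bounded by one. The integrands are seen only at independent points
$X_1,\dots,X_n$ whose unknown law dominates $b\mu$. We prove that the points
can be given nonnegative weights, computed without reference to their law,
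such that for every $m\ge1$
\[
\E\sup_{\varphi\in\F}\Big|\sum_{i=1}^n\widehat w_i\varphi(X_i)-\int\varphi\,d\mu\Big|
\le\frac{6\disc_m}{m}+Ce^{-cbn/m}.
\]
Here $\disc_m$ is the expected discrepancy of the best signing of $m$
independent points of law $\mu$, and $C,c$ are absolute constants. No
regularity is asked of the integrands or of the design. The inequality is
sharp and has a converse. For each class and each measure, balancing a sample
by signs, adjusting its weights slightly and discarding a small part of it give
the same polynomial rate, up to a logarithmic factor, as long as this rate is
slower than $1/n$. We give applications to Vapnik--Chervonenkis classes, to
translation invariant classes of any smoothness, and to linear functionals of a
regression function.

\section{Introduction}

Suppose that a function $\varphi$ is seen only at independent points
$X_1,\dots,X_n$ drawn from an unknown law $P$, and that we want its integral
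against a given probability measure $\mu$. Delyon and Portier \cite{DP13,DP16}
found that, on $\R^d$, weighting each point by the inverse of a kernel density
estimate gives an error $o_\P(n^{-1/2})$, which the true importance weights do
not achieve. Their bounds need a density with more than $3d/4$ derivatives, and
their work raises two questions. For which integrands can an empirical mean be
accelerated by a change of its weights? How does the result compare with
quasi-Monte Carlo constructions, which select their points?

We show that the answer is given, for an arbitrary bounded class $\F$ and an
arbitrary $\mu$, by the discrepancy of a random sample. For a finite signed
measure $\nu$, put $\|\nu\|=\sup_{\varphi\in\F}|\int\varphi\,d\nu|$. With
$U_1,U_2,\dots$ independent of law $\mu$, put
\[
\disc_m=\E\min_{u\in\{-1,1\}^m}\Big\|\sum_{i=1}^mu_i\delta_{U_i}\Big\|.
\]
If $P\ge b\mu$, there are nonnegative weights, depending only on $\F$, $\mu$
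and the points, such that
\begin{equation}\label{main}
\E\Big\|\sum_{i=1}^n\widehat w_i\delta_{X_i}-\mu\Big\|
\le\frac{6\disc_m}{m}+Ce^{-cbn/m}\qquad\text{for every }m\ge1 .
\end{equation}
The ratio $\disc_m/m$ measures how well a sample can be split into two parts
with the same empirical means. It is the error made at a halving step of the
classical construction of low discrepancy sets. By (\ref{main}), about
$b^{-1}m\log m$ uncontrolled points reach this accuracy. In particular, the
error is $o(n^{-1/2})$ uniformly over $\F$ as soon as
$\disc_m=o(\sqrt{m/\log m})$.

The same condition has a consequence for the regression model
\begin{equation}\label{model}
Y_i=g(X_i)+\sigma(X_i)e_i .
\end{equation}
It gives an estimator of $\int g\psi\,d\mu$ that is asymptotically normal at
rate $n^{1/2}$, with a variance that comes from the noise alone, however rough
the design density may be. The following points place (\ref{main}) in the
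literature.

\begin{enumerate}[(A)]
\item Known rates for weighted random nodes rely on the structure of the class.
Smooth functions are treated through local polynomial reproduction
\cite{EGO,KS,HM}, and Hilbert spaces through least squares and matrix
concentration (see the survey \cite{SU}). Positive rules that are exact on a
finite dimensional space are studied in \cite{NSU}. Inequality (\ref{main})
needs no structure. It turns every upper bound of combinatorial discrepancy
theory into a bound for uncontrolled nodes.

\item The usual passage from signs to quadrature rules halves a large sample
repeatedly; see \cite{Mat99}, and \cite{BJ,DM} for recent versions. It needs a
discrepancy bound for subsets that are no longer i.i.d., and it consumes about
$\epsilon^{-2}$ sample points to reach accuracy $\epsilon$. For axis-parallel
boxes, far smaller samples are known to suffice if some points are discarded
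\cite{DFGR,BS,SV25,EJJ,Lei} or moved \cite{SV26}. We prove that discarding a
small fraction of the points works for every class, and we only use the
discrepancy of a typical sample.

\item Since only typical samples are involved, the bound has a converse for
each pair $(\F,\mu)$ separately. Mendelson \cite{Men} studied when the
discrepancy of a random sample is of smaller order than $\sqrt m$. Our results
show that, up to logarithms, his question is the same as that of accelerating
an empirical mean by a moderate change of weights.

\item The proof starts from the dual of the weighting problem, as in \cite{HW}.
This leads to a Rademacher process with an offset \cite{LRS}. If that process
is large, we show that its maximizer, averaged over most of the sample,
reproduces random signs on the remaining points with a \emph{deterministic}
amplitude. This is a quantitative relative of Talagrand's obstruction to the
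Glivenko--Cantelli property \cite{Tal}. The averaging is controlled by
superadditivity of relative entropy, as in \cite{IMR}. The contraction
principle \cite{LT} then shows that the discrepancy is large. These tools are
standard; to our knowledge their combination and the resulting theorems are new.
\end{enumerate}

Section \ref{s:int} states the main inequality, its converse and the version
with equal weights. Section \ref{s:reg} treats model (\ref{model}), and Section
\ref{s:app} gives applications. Section \ref{s:log} shows that (\ref{main})
cannot be improved, and Section \ref{s:conc} lists what remains open. All the
proofs are in Section \ref{s:proofs}.

\section{Integral approximation by reweighting}\label{s:int}

Let $\mu$ be a probability measure on a measurable space $S$. We work under
two assumptions.
\begin{enumerate}[({A}1)]
\item The members of $\F$ are measurable and bounded by $1$ in absolute value.
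Each of them is the pointwise limit of a sequence taken from one countable
subclass of $\F$.
\item The points $X_1,\dots,X_n$ are i.i.d. with a law $P$ such that
$P\ge b\mu$ for some $b\in(0,1]$.
\end{enumerate}
The second half of (A1) only serves measurability. We write
$\gamma=d\mu/dP\le1/b$. If $\mu$ is Lebesgue measure on a set $Q\subset\R^d$ of
volume one and $P$ has density $f$, then $\gamma=1_Q/f$, and (A2) means that
$f\ge b$ on $Q$.

We use a relaxed form of the discrepancy,
\[
D_m=\E\min_{1\le|u_1|,\dots,|u_m|\le3}\Big\|\sum_{i=1}^mu_i\delta_{U_i}\Big\|
\ \le\ \disc_m .
\]
Given a measurable function $\psi$ with $|\psi|\le1$, the importance weights
for the target $\psi\mu$ are $\psi(X_i)\gamma(X_i)/n$. We allow them to move
in the box
\[
\W_\eta=\big\{w\in\R^n:\ |nw_i-\psi(X_i)\gamma(X_i)|\le\eta\gamma(X_i)
\text{ for all }i\big\}.
\]
When $P=\mu$ and $\psi=1$, the best expected error is denoted by
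\[
E_n(\eta)=\E\min_{|nw_i-1|\le\eta}\Big\|\sum_{i=1}^nw_i\delta_{X_i}-\mu\Big\|.
\]

\begin{theorem}\label{t1}
Under \emph{(A1)--(A2)}, for all $n,m\ge1$, $\eta\in(0,1]$ and $|\psi|\le1$,
\begin{equation}\label{upper}
\E\min_{w\in\W_\eta}\Big\|\sum_{i=1}^nw_i\delta_{X_i}-\psi\mu\Big\|
\le\frac{6D_m}{m}+C\exp\Big(-\frac{c\,\eta^2bn}{m}\Big),
\end{equation}
where $C$ and $c$ are positive absolute constants. In the other direction,
\begin{equation}\label{lower}
E_n(1/2)\ge\frac{D_{2n}}{4n}.
\end{equation}
\end{theorem}

\begin{remark}
Let $\widehat w$ minimize the convex function
$w\mapsto\|\sum_iw_i\delta_{X_i}-\mu\|$ over $[0,\infty)^n$. This rule has no
bandwidth and does not involve $P$, $b$ or $m$. For $\psi=1$ the box $\W_1$
consists of nonnegative weights, so (\ref{upper}) implies (\ref{main}).
\end{remark}

\begin{remark}
Independence is not needed for (\ref{main}). Suppose only that the conditional
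law of $X_i$ given the past dominates $b\mu$, as for a Markov chain with a
Doeblin minorization (compare \cite{ADP}). By rejection sampling, the design
contains an i.i.d. sample from $\mu$ whose size is binomial with parameters
$n$ and $b$. Applying (\ref{upper}) to that sample gives (\ref{main}), with a
different $c$.
\end{remark}

\begin{remark}\label{r:conv}
The converse (\ref{lower}) concerns weights comparable to the importance
weights, as are the kernel weights of \cite{DP13}. Some restriction of this
kind is necessary. Let $\mu$ be uniform on $[0,1]$, and let $\F$ consist of the
constant $1$ and the continuous functions bounded by $1$, of integral zero,
that vanish on $[1/2,1]$. Then $D_m\ge m/2$, but any single node in $[1/2,1]$
gives an exact rule.
\end{remark}

The weights can be rounded to two values. Take $P=\mu$ and $\eta\in(0,1/2]$.
Consider the randomized procedures that keep a subset $I\subset\{1,\dots,n\}$
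in such a way that $\P(i\in I\mid X_1,\dots,X_n)\ge1-\eta$ for every $i$. Put
\[
T_n(\eta)=\inf_I\ \E\Big\|\frac1{(1-\eta/2)n}\sum_{i\in I}\delta_{X_i}-\mu\Big\|.
\]
If $1\in\F$, dividing by $|I|$ instead of $(1-\eta/2)n$ at most doubles the
error.

\begin{theorem}\label{t2}
Assume \emph{(A1)}, and let $\eta$ range over $(0,1/2]$.
\begin{enumerate}[(i)]
\item Let $0<\alpha<1$. Suppose that, for some $\eta$, one of the four
sequences
\[
\disc_n/n,\qquad D_n/n,\qquad E_n(\eta),\qquad T_n(\eta)
\]
is $O(n^{-\alpha})$. Then, for every $\eta$, all four are
$O\big((n^{-1}\log n)^\alpha\big)$.
\item There is an absolute constant $C$ such that, for all $n\ge2$,
\[
\disc_n+nT_n(\eta)\le C\eta^{-2}(\log n)^4\Big(1+\max_{m\le n}D_m\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof is constructive. For a finite class, it finds the signs by solving
$\lceil\log_2n\rceil$ linear programs, without knowing $\mu$. On i.i.d. inputs
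from any law, the expected discrepancy of these signs is therefore within a
factor $O(\log^4n)$ of $1+\max_{m\le n}\disc_m$. For arbitrary inputs, by
contrast, it is NP-hard to distinguish discrepancy $0$ from discrepancy of
order $\sqrt n$ \cite{CNN}.
\end{remark}

\section{Linear functionals of a regression function}\label{s:reg}

In model (\ref{model}) we estimate $\theta=\int g\psi\,d\mu$ by the minimax
linear estimator \cite{Don,HW}
\[
\widehat\theta=\sum_{i=1}^n\widetilde w_iY_i,\qquad
\widetilde w=\operatorname*{argmin}_{w\in\R^n}
\Big\{\Big\|\sum_{i=1}^nw_i\delta_{X_i}-\psi\mu\Big\|^2+\sum_{i=1}^nw_i^2\Big\}.
\]
Let $\mathcal H$ be the linear space of bounded measurable functions $h$ for
which there is a constant $R$ such that $|\int h\,d\nu|\le R\|\nu\|$ for every
finite signed measure $\nu$. It contains $\F$ and the mixtures of its members.
Three further assumptions are used.
\begin{enumerate}[({A}1)]\setcounter{enumi}{2}
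\item The $e_i$ are i.i.d., centered, of variance one and independent of the
design. The function $\sigma$ is bounded, and $|\psi|\le1$.
\item The function $g$ belongs to $\mathcal H$, and $\mathcal H$ is dense in
$L_2(P)$.
\item $D_m=o(\sqrt{m/\log m})$.
\end{enumerate}

\begin{theorem}\label{t3}
Under \emph{(A1)--(A5)}, $n^{1/2}(\widehat\theta-\theta)$ converges in
distribution to $\mathcal N(0,v)$, where
$v=\E[\sigma(X_1)^2\psi(X_1)^2\gamma(X_1)^2]$.
\end{theorem}

\begin{remark}
The variance $v$ is the one obtained in \cite{DP13} for a smooth density.
Hirshberg and Wager \cite{HW} reach it with no smoothness of the design when
$\F$ is Donsker. Theorem \ref{t3} replaces that hypothesis by (A5). By
(\ref{lower}), weights in $[1/(2n),3/(2n)]$ cannot make the expected worst case
bias $o(n^{-1/2})$, for $P=\mu$ and $\psi=1$, unless $D_m=o(\sqrt m)$.
\end{remark}

\section{Applications}\label{s:app}

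\subsection{Classes of sets}

Let $\F$ consist of the indicators of a family of sets that has $O(m^\kappa)$
traces on any $m$ points, with $\kappa>1$. Matou\v sek \cite{Mat95} proved that
any $m$ points then have a signing of discrepancy $O(m^{1/2-1/(2\kappa)})$.
Hence, for every $\mu$ and every design satisfying (A2),
\begin{equation}\label{vc}
\E\Big\|\sum_i\widehat w_i\delta_{X_i}-\mu\Big\|
=O\big((n^{-1}\log n)^{1/2+1/(2\kappa)}\big).
\end{equation}
By Theorem \ref{t2}, a sample from $\mu$ attains the same rate with equal
weights after each point is discarded with probability at most $\eta$.
Halfspaces of $\R^d$, $d\ge2$, correspond to $\kappa=d$. For the uniform measure
on a cube, no set of $n$ equally weighted points has an error of smaller order
than $n^{-1/2-1/(2d)}$ \cite{Ale}. A thinned random sample is thus optimal up to
the logarithm.

For axis-parallel boxes, any $m$ points have discrepancy $O(\log^{d-1/2}m)$
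\cite{Nik}. Theorem \ref{t1} then gives the error $O(n^{-1}\log^{d+1/2}n)$, for
every probability measure on $\R^d$.

\subsection{Translation invariant classes}

Signs cannot in general give rates faster than $1/n$, but weights can. Let
$r_m$ be the infimum of the radii $r$ such that the absolutely convex hull of
$\F$ is covered by $e^m$ balls of radius $r$ for the uniform norm.

\begin{theorem}\label{t4}
Let $\mu$ be the uniform measure on the torus $\R^d/\mathbb Z^d$, and let $\F$
be a translation invariant class of continuous functions bounded by $1$. Under
\emph{(A2)}, inequality \emph{(\ref{upper})} holds with $r_m$ in place of
$D_m/m$.
\end{theorem}

For a H\"older ball of any smoothness $s$ we have $r_m=O(m^{-s/d})$ \cite{KT},
so nonnegative weights achieve $(n^{-1}\log n)^{s/d}$. For this class, signed
weights are known to achieve the rate without the logarithm \cite{KS,HM}.
Theorem \ref{t4} applies equally to anisotropic, mixed and analytic smoothness.

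\subsection{Index models}

Let $\mu$ be normalized Lebesgue measure on a compact set $Q\subset\R^d$,
$d\ge2$, and let $\F$ be the class of halfspaces. Then $\mathcal H$ contains
every function $g(x)=g_0(\beta^Tx)$ with $g_0$ of bounded variation, and it is
dense in $L_2(P)$ by the Cram\'er--Wold theorem. If $\chi$ is a $C^1$ test
function supported in $Q$, the vector $\int g\nabla\chi\,d\mu$ is a multiple of
$\beta$; this is the quantity estimated in \cite{DP13}. Theorem \ref{t3}
estimates its coordinates at rate $n^{-1/2}$ in every dimension, with no
smoothness of the design density. This class is Donsker, so that conclusion
also follows from \cite{HW}. Theorem \ref{t1} adds that weights arbitrarily
close to the importance weights can bring the bias down to the order
(\ref{vc}), with $\kappa=d$.

\section{A remark about the logarithm in Theorem \ref{t1}}\label{s:log}

Inequality (\ref{upper}) is sharp at every level of accuracy. Let $P=\mu$ be
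uniform on $[0,1]$, and let $\F$ consist of the indicators of unions of at most
$k$ open intervals, where $1\le k\le n$. Alternating signs give $\disc_m\le k$.
Taking $m$ of order $n/\log(en/k)$ in (\ref{main}) gives the error
$O(kn^{-1}\log(en/k))$.

Now every rule with nodes $X_1,\dots,X_n$, whatever its weights, assigns the
value $0$ to the union of the $k$ largest spacings. The $j$-th largest of the
$n+1$ spacings has mean $(n+1)^{-1}\sum_{i=j}^{n+1}1/i$. The expected error is
therefore at least
\[
\frac k{n+1}\Big(1+\sum_{i=k+1}^{n+1}\frac1i\Big),
\]
which is of the same order as the upper bound.

The factor $\eta^2$ is also needed. If $\F$ consists of one function taking
the values $\pm1$ with equal probability, then $D_2=0$, while
$E_n(\eta)=\E(|n^{-1}\sum_i\varphi(X_i)|-\eta)_+$.

\section{Concluding remarks}\label{s:conc}

Our criterion is the error taken uniformly over the class. For one fixed
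integrand and a known or smooth density, faster rates are available
\cite{KNS,LPSZ}. For the same reason, the theorem of \cite{DP13} covers some
rough integrands that ours does not.

The class used in Section \ref{s:log} depends on $n$ unless the rate is close
to $1/n$. We do not know whether the logarithm in Theorem \ref{t2}(i) is needed
for a fixed class. Its removal would close the gap between the sufficient
condition $D_m=o(\sqrt{m/\log m})$ and the necessary condition
$D_m=o(\sqrt m)$.

\section{Proofs}\label{s:proofs}

Let $\G$ be the absolutely convex hull of $\F$, so that
$\|\nu\|=\sup_{\varphi\in\G}\int\varphi\,d\nu$. By (A1), the suprema over $\G$
below can be restricted to a countable set. For $x\in S^k$, let $K(x)$ be the
closure of $\{(\varphi(x_1),\dots,\varphi(x_k)):\varphi\in\G\}$. It is a compact
convex symmetric subset of $[-1,1]^k$, and
\begin{equation}\label{polar}
\sum_iu_iv_i\le\Big\|\sum_iu_i\delta_{x_i}\Big\|
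\qquad\text{for all }u\in\R^k,\ v\in K(x).
\end{equation}
The $\eps_i$ are independent uniform signs, independent of everything else.
The central quantity is
\[
\Omega_k(\eta)=\E\sup_{\varphi\in\G}\sum_{i=1}^k
\big(\eps_i\varphi(U_i)-\eta|\varphi(U_i)|\big).
\]
It lies in $[0,k]$ and is nonincreasing in $\eta$. Lemmas \ref{l:ent} and
\ref{l:con} are proved in Section \ref{s:lem}.

\subsection{Proof of Theorem \ref{t1}}

\paragraph{Step 1:} \emph{If $N$ is binomial with parameters $n$ and $b$, the
left side of \emph{(\ref{upper})} is at most $3(bn)^{-1}\E\,\Omega_N(\eta/3)$.}

Write $\gamma_i,\psi_i,\varphi_i$ for the values at $X_i$. The set $\W_\eta$ is
a box, and the vectors $(\int\psi\varphi\,d\mu,\varphi_1,\dots,\varphi_n)$,
$\varphi\in\G$, form a bounded convex set. The minimax theorem gives
\begin{equation}\label{dual}
\min_{w\in\W_\eta}\Big\|\sum_iw_i\delta_{X_i}-\psi\mu\Big\|
=\sup_{\varphi\in\G}\Big\{\int\psi\varphi\,d\mu
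-\frac1n\sum_i\gamma_i\big(\psi_i\varphi_i+\eta|\varphi_i|\big)\Big\}.
\end{equation}
Given the sample, draw independent Bernoulli variables $\xi_i$ with means
$b\gamma_i$. Then $N=\sum_i\xi_i$ is binomial. Given the $\xi_i$, the $N$ points
with $\xi_i=1$ are independent with law $\mu$.

Let primes refer to an independent copy of the pairs $(X_i,\xi_i)$, and put
$\Phi_i=\psi_i\varphi_i+\frac\eta2|\varphi_i|$. By Jensen's inequality, $bn$
times the expectation of (\ref{dual}) is at most
\begin{multline*}
\E\sup_\varphi\sum_i\big\{\xi_i'\psi_i'\varphi_i'-\xi_i\psi_i\varphi_i
-\eta\xi_i|\varphi_i|\big\}\\
=\E\sup_\varphi\sum_i\Big\{\xi_i'\Phi_i'-\xi_i\Phi_i
-\frac\eta2\big(\xi_i'|\varphi_i'|+\xi_i|\varphi_i|\big)\Big\}.
\end{multline*}
Exchanging $(X_i,\xi_i)$ with its copy changes the sign of
$\xi_i'\Phi_i'-\xi_i\Phi_i$ and leaves the last term unchanged. We may thus
multiply this difference by $\eps_i$. Splitting the supremum in two gives the
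bound
\[
2\,\E\sup_\varphi\sum_i\xi_i\Big(\eps_i\Phi_i-\frac\eta2|\varphi_i|\Big).
\]
Since $\Phi_i$ is a $\frac32$-Lipschitz function of $\varphi_i$, Lemma
\ref{l:con} allows us to replace it by $\frac32\varphi_i$. The result is
$3\,\E\,\Omega_N(\eta/3)$.

\paragraph{Step 2:} \emph{Let $k\ge M\ge2$, $B=\lfloor k/M\rfloor$ and
$\tau>0$. There are a measurable function $a:S\to[-1,1]$, a number $h\ge0$ and
a random vector $W\in K(U_1,\dots,U_M)$ such that}
\begin{align}
\Omega_k(\eta)/k&=\int a\,d\mu-\eta h,\label{w1}\\
\E|W_i-\eps_ia(U_i)|&\le\tau h+4e^{-\tau^2B/2},\qquad i=1,\dots,M.\label{w2}
\end{align}

Put $Z_i=(U_i,\eps_i)$. The concave function
$v\mapsto\sum_{i\le k}(\eps_iv_i-\eta|v_i|)$ has a compact convex set of
maximizers on $K(U_1,\dots,U_k)$. Let $V$ be the maximizer of smallest Euclidean
norm. It is a measurable function of $(Z_1,\dots,Z_k)$ by the measurable maximum
theorem.

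Because $V$ is unique, permuting the $Z_i$ permutes its coordinates, and
reversing all the signs changes $V$ into $-V$. Consequently there is a function
$a$, the same for all $i$, such that
\[
\E[V_i\mid Z_i]=\eps_ia(U_i).
\]
With $h=\E|V_1|$, we get (\ref{w1}).

Define $W_i=\E[V_i\mid Z_1,\dots,Z_M]$ for $i\le M$. The vector
$(V_1,\dots,V_M)$ lies in the closed convex set $K(U_1,\dots,U_M)$, which is
fixed by the conditioning. So does $W$.

By symmetry it is enough to prove (\ref{w2}) for $i=1$. Fix the value of $Z_1$.
The indices $2,\dots,k$ contain $B$ disjoint blocks of size $M-1$, the first
being $\{2,\dots,M\}$. The positive and negative parts $V_1^+$ and $V_1^-$ take
values in $[0,1]$ and are symmetric functions of $Z_2,\dots,Z_k$. Apply Lemma
\ref{l:ent} to each of them and add the two bounds:
\[
\E\big[\,|W_1-\eps_1a(U_1)|\ \big|\ Z_1\big]
\le\tau\,\E\big[\,|V_1|\ \big|\ Z_1\big]+4e^{-\tau^2B/2}.
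\]
Integrating over $Z_1$ gives (\ref{w2}).

\paragraph{Step 3:} \emph{For all $k,m\ge1$ and $\eta\in(0,1]$,}
\begin{equation}\label{key}
\Omega_k(\eta)\le k\Big(\frac{2D_m}m
+49\exp\Big(-\frac{\eta^2k}{576\,m}\Big)\Big).
\end{equation}

For $k<2m$ the right side exceeds $k$, and there is nothing to prove. Otherwise
apply Step 2 with $M=2m$ and $\tau=\eta/12$, and write $a_i=a(U_i)$.

Let $\mathcal T$ be the family of the sets $t\subset\{1,\dots,2m\}$ that
contain exactly one index from each pair $\{2j-1,2j\}$. Fix
$U_1,\dots,U_{2m}$. For $t\in\mathcal T$, let $u^t$ minimize
$\|\sum_iu_i\delta_{U_i}\|$ under the constraints $1\le|u_i|\le3$ for $i\in t$
and $u_i=0$ for $i\notin t$. Let $d(t)$ be the minimum. By (\ref{polar}),
$\sum_iu_i^tW_i\le d(t)$. Hence
\begin{equation}\label{c1}
\max_{t\in\mathcal T}\Big\{\sum_i\eps_ia_iu_i^t-d(t)\Big\}
\le3\sum_{i=1}^{2m}|W_i-\eps_ia_i|.
\end{equation}

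For all $t,t'\in\mathcal T$ and all $i$, we have
$|1_t(i)-1_{t'}(i)|\le|u_i^t-u_i^{t'}|$. Indeed, the left side is nonzero only
when one of $u_i^t,u_i^{t'}$ vanishes and the other has modulus at least one.
The quantities $a_i$, $u^t$ and $d(t)$ do not depend on the signs. Lemma
\ref{l:con} therefore gives, for the expectation over the signs,
\begin{equation}\label{c2}
\E_\eps\max_{t\in\mathcal T}\Big\{\sum_{i\in t}\eps_ia_i-d(t)\Big\}
\le\E_\eps\max_{t\in\mathcal T}\Big\{\sum_i\eps_ia_iu_i^t-d(t)\Big\}.
\end{equation}

We bound the left side from below by a particular choice of $t$. From the
$j$-th pair, take $2j-1$ if $\eps_{2j-1}=1$, and $2j$ otherwise. This choice
depends on the signs only, so $(U_i)_{i\in t}$ is an i.i.d. sample from $\mu$
and $\E\,d(t)=D_m$. Each pair contributes $\frac12\int a\,d\mu$ to
$\E\sum_{i\in t}\eps_ia_i$. Combining (\ref{c2}), (\ref{c1}) and (\ref{w2}),
\[
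\frac m2\int a\,d\mu-D_m\le6m\big(\tau h+4e^{-\tau^2B/2}\big).
\]
Since $12\tau=\eta$, identity (\ref{w1}) turns this into
\[
\Omega_k(\eta)/k\le2D_m/m+48e^{-\eta^2B/288}.
\]
Finally $B\ge k/(2m)-1$ and $48e^{1/288}\le49$, which gives (\ref{key}).

\paragraph{Step 4:} \emph{Proof of \emph{(\ref{upper})}.}
For $0<\lambda\le1$,
\[
\E[Ne^{-\lambda N}]=bn\,e^{-\lambda}(1-b+be^{-\lambda})^{n-1}
\le bn\,(1-b+be^{-\lambda})^n\le bn\,e^{-\lambda bn/2}.
\]
Insert (\ref{key}), with $\eta/3$ in place of $\eta$, into Step 1, and take
$\lambda=\eta^2/(5184m)$. This gives (\ref{upper}) with $C=147$ and
$c=1/10368$.

\paragraph{Step 5:} \emph{Proof of \emph{(\ref{lower})}.}
Let $w$ and $w'$ be optimal weights in $[1/(2n),3/(2n)]$ for the samples
$(U_1,\dots,U_n)$ and $(U_{n+1},\dots,U_{2n})$. The vector $u=2n(w,-w')$
satisfies $1\le|u_i|\le3$. By the triangle inequality through $\mu$, we have
$\E\|\sum_iu_i\delta_{U_i}\|\le4nE_n(1/2)$.\qed

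\subsection{Proof of Theorem \ref{t2}}

Here $X_i=U_i$. For $\rho\in(0,1]$, put
$m(k,\rho)=\lfloor\rho^2k/(576\log2k)\rfloor$, and put $D_0=0$. Use (\ref{key})
if $m(k,\rho)\ge1$, and the bound $\Omega_k\le k$ otherwise. In both cases,
\begin{equation}\label{key2}
\Omega_k(\rho)\le C\rho^{-2}\log(2k)\,\big(1+D_{m(k,\rho)}\big).
\end{equation}

\paragraph{Step 1:} \emph{If $(U_i')$ is an independent copy of $(U_i)$, then}
\begin{equation}\label{transfer}
\E\sup_{\varphi\in\G}\sum_{i=1}^k\big(\eps_i\varphi(U_i)-\rho|\varphi(U_i')|\big)
\le3\,\Omega_k(\rho/3).
\end{equation}

With $\varphi_i=\varphi(U_i)$ and $\varphi_i'=\varphi(U_i')$, the summand equals
\[
\Big(\eps_i\varphi_i-\frac\rho3|\varphi_i|\Big)
+\frac\rho3\Big(2(|\varphi_i|-|\varphi_i'|)-(|\varphi_i|+|\varphi_i'|)\Big).
\]
The first bracket contributes at most $\Omega_k(\rho/3)$. For the second, we
exchange $U_i$ and $U_i'$ at random, split the supremum and apply Lemma
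\ref{l:con}. Its expected supremum is at most
\[
2\,\E\sup_\varphi\sum_i\big(2\eps_i|\varphi_i|-|\varphi_i|\big)
\le4\,\Omega_k(1/2)\le4\,\Omega_k(\rho/3).
\]
Since $1+4\rho/3\le3$, this proves (\ref{transfer}).

\paragraph{Step 2:} \emph{Rounding.}
Put $J=\lceil\log_2n\rceil$, $n_j=\lceil n2^{-j}\rceil$ and $k_j=n_j-n_{j+1}$.
For $j<J$ we have $1\le k_j\le\min(n_{j+1},n2^{-j})$. Let
$\rho_0,\dots,\rho_{J-1}$ be positive numbers with sum at most $\rho\le1/2$, and
let $p\in[\rho,1-\rho]^n$ be any function of the sample. We construct a random
$q\in\{0,1\}^n$ such that $\E[q_i\mid U_1,\dots,U_n]\ge p_i-\rho$ and
\begin{equation}\label{round}
\E\Big\|\sum_i(q_i-p_i)\delta_{U_i}\Big\|
\le1+3\sum_{j<J}\Omega_{k_j}(\rho_j/3).
\end{equation}

Start from the vector $p$. At stage $j$, round the $k_j$ coordinates
$n_{j+1}<i\le n_j$ to $0$ or $1$, independently and without bias. Call the
rounding errors $\zeta_i$. Then add to each of the first $k_j$ coordinates a
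number $v_i\in[-\rho_j,\rho_j]$, these numbers being chosen to minimize
$\|\sum_i\zeta_i\delta_{U_i}+\sum_iv_i\delta_{U_i}\|$. By the minimax theorem,
the minimum equals
\[
\sup_{\varphi\in\G}\Big\{\sum_{n_{j+1}<i\le n_j}\zeta_i\varphi(U_i)
-\rho_j\sum_{i\le k_j}|\varphi(U_i)|\Big\}.
\]
This is a convex function of the $\zeta_i$. Given the sample and the earlier
stages, the $\zeta_i$ are independent, centered and in $[-1,1]$. Replacing them
by the $\eps_i$ can therefore only increase the expectation. The two sums
involve disjoint sets of $k_j$ points, so (\ref{transfer}) bounds the expected
error of stage $j$ by $3\,\Omega_{k_j}(\rho_j/3)$.

After $J$ stages only the first coordinate is left. We round it without bias,
at a cost of at most $1$. Each coordinate moves by at most $\rho$ before it is
rounded, so it stays in $[0,1]$ and the bound on $\E[q_i\mid U_1,\dots,U_n]$
holds. The errors of the stages add up to $\sum_i(q_i-p_i)\delta_{U_i}$, which
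proves (\ref{round}).

\paragraph{Step 3:} \emph{Signs and subsets.}
Taking $p_i=1/2$ and the signs $2q_i-1$ shows that $\disc_n$ is at most twice
the right side of (\ref{round}).

Next, let $w$ attain the minimum in the definition of $E_n(\eta/4)$. Take
$\rho=\eta/4$ and $p_i=(1-\eta/2)nw_i$, which lies in $[1-3\eta/4,1-\eta/4]$.
The set $I=\{i:q_i=1\}$ keeps each point with conditional probability at least
$1-\eta$. Step 1 of the proof of Theorem \ref{t1} gives
$nE_n(\eta/4)\le3\,\Omega_n(\eta/12)$. So, whenever $\sum_j\rho_j\le\eta/4$,
\begin{equation}\label{both}
\disc_n+nT_n(\eta)\le C\Big(1+\Omega_n(\eta/12)
+\sum_{j<J}\Omega_{k_j}(\rho_j/3)\Big).
\end{equation}
Choosing $\rho_j=\eta/(4J)$ and using (\ref{key2}) proves (ii).

\paragraph{Step 4:} \emph{Proof of \emph{(i)}.}
For any admissible $I$, the weights
$\P(i\in I\mid X_1,\dots,X_n)/((1-\eta/2)n)$ lie in
$[(1-\eta)/n,(1+\eta)/n]$. Jensen's inequality and (\ref{lower}) give
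\[
\frac{D_{2n}}{4n}\le E_n(1/2)\le E_n(\eta)\le T_n(\eta).
\]
Moreover $D_n\le\disc_n$ and $D_{2n+1}\le D_{2n}+1$. Each of the four
hypotheses thus implies that $D_m\le Am^{1-\alpha}$ for some $A$ and all $m$.
It remains to bound $\disc_n$ and $T_n(\eta)$.

By (\ref{key2}),
\[
\Omega_k(\rho)\le C\rho^{-2}\log(2k)
+CA\,k^{1-\alpha}\big(\rho^{-2}\log2k\big)^\alpha .
\]
Use (\ref{both}) with $\rho_j=\eta/(4(j+1)(j+2))$. The first terms add up to
$O(\log^6n)$. Since $k_j\le n2^{-j}$ and
$\sum_j2^{-j(1-\alpha)}(j+2)^{4\alpha}<\infty$, the second terms add up to
$O(n^{1-\alpha}\log^\alpha n)$.\qed

\subsection{Proof of Theorem \ref{t3}}

Put $\chi=\psi\gamma$ and
$\beta_n=\|\sum_i\widetilde w_i\delta_{X_i}-\psi\mu\|$. Fix $\eta\in(0,1]$ and
apply Theorem \ref{t1} with $m=\lfloor c\eta^2bn/\log n\rfloor$. By (A5), some
$w\in\W_\eta$ has error $o_\P(n^{-1/2})$. These weights satisfy
$n\sum_iw_i^2\le n^{-1}\sum_i(|\chi|+\eta\gamma)^2(X_i)$. Since $\widetilde w$
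is a minimizer and $\eta$ is arbitrary,
\begin{equation}\label{opt}
n\beta_n^2+n\sum_i\widetilde w_i^2\le\int\chi^2\,dP+o_\P(1).
\end{equation}
In particular $\beta_n\to0$ in probability. For $h\in\mathcal H$, it follows
that $\sum_i\widetilde w_ih(X_i)$ converges in probability to
$\int\psi h\,d\mu=\int\chi h\,dP$. Expanding the square and using (\ref{opt}),
\[
n\beta_n^2+\frac1n\sum_i\big(n\widetilde w_i-h(X_i)\big)^2
\le\int(\chi-h)^2\,dP+o_\P(1).
\]
By (A4) we can take $h$ arbitrarily close to $\chi$ in $L_2(P)$. Hence
$n^{1/2}\beta_n$ and $n^{-1}\sum_i(n\widetilde w_i-\chi(X_i))^2$ tend to $0$ in
probability. Now
\begin{align*}
n^{1/2}(\widehat\theta-\theta)
={}&n^{1/2}\Big(\sum_i\widetilde w_ig(X_i)-\theta\Big)
+n^{-1/2}\sum_i\big(n\widetilde w_i-\chi(X_i)\big)\sigma(X_i)e_i\\
&+n^{-1/2}\sum_i\chi(X_i)\sigma(X_i)e_i .
\end{align*}
The first term is bounded by a constant times $n^{1/2}\beta_n$, because
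$g\in\mathcal H$. Given the design, the second is centered and its variance
tends to $0$ in probability. The third converges to $\mathcal N(0,v)$ by the
central limit theorem.\qed

\subsection{Proof of Theorem \ref{t4}}

A class of continuous functions on the torus is separable for the uniform norm,
so (A1) holds. By Steps 1 and 4 of the proof of Theorem \ref{t1}, it suffices
to prove (\ref{key}) with $r_m$ in place of $D_m/m$. This is trivial for
$k<8m$. Otherwise, apply Step 2 of that proof with $M=8m$ and $\tau=\eta/2$.

The set $K(x)$ does not change when all the points are translated by the same
vector, and neither does $V$. Hence the function $a$ is constant, and $a\ge0$ by
(\ref{w1}). Let $\pi$ be the projection of $\R$ onto $[-a,a]$. Since $\pi$ is
$1$-Lipschitz,
\[
\eps_i\pi(W_i)\ge a-|W_i-\eps_ia|.
\]
On the other hand, for $r>r_m$, the vector $W$ is within uniform distance $r$ of
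the trace of one of at most $e^m$ fixed functions. The maximal inequality for
finitely many Rademacher sums gives
\[
\E\frac1M\sum_{i\le M}\eps_i\pi(W_i)\le r+a\sqrt{2m/M}=r+a/2 .
\]
Together with (\ref{w2}), this yields $a\le2r_m+\eta h+8e^{-\eta^2B/8}$. By
(\ref{w1}),
\[
\Omega_k(\eta)/k\le2r_m+8e^{-\eta^2B/8},
\]
and $B\ge k/(8m)-1$ gives the required bound.\qed

\subsection{Two lemmas}\label{s:lem}

\begin{lemma}\label{l:ent}
Let $H$ be a random variable with values in $[0,1]$. Let $Y_1,\dots,Y_B$ be
independent random elements such that the variables $\E[H\mid Y_j]$ all have
the same law. Then, for every $\tau>0$,
\[
\E\big|\E[H\mid Y_1]-\E H\big|\le\tau\,\E H+2e^{-\tau^2B/2}.
\]
\end{lemma}

\begin{proof}
Put $p=\E H$. If $p\le e^{-\tau^2B/2}$, the left side is at most $2p$ and we are
done. Otherwise let $\mathbb Q$ have density $H/p$ with respect to $\P$. Its
relative entropy is at most $\log(1/p)\le\tau^2B/2$.

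The $Y_j$ are independent under $\P$. So the relative entropies of their laws
under $\mathbb Q$, with respect to their laws under $\P$, add up to at most
$\tau^2B/2$. These $B$ entropies are equal, because the corresponding densities
$\E[H\mid Y_j]/p$ have the same law. The first is thus at most $\tau^2/2$, and
Pinsker's inequality gives $\E|\E[H\mid Y_1]/p-1|\le\tau$.
\end{proof}

The next lemma is the contraction principle \cite[Theorem 4.12]{LT}, in the form
that allows an offset.

\begin{lemma}\label{l:con}
Let $A,x_1,\dots,x_k,y_1,\dots,y_k$ be bounded real functions on a set
$\mathcal T$. Suppose that $|x_i(t)-x_i(t')|\le|y_i(t)-y_i(t')|$ for all
$i,t,t'$. Then
\[
\E\sup_t\Big\{A(t)+\sum_i\eps_ix_i(t)\Big\}
\le\E\sup_t\Big\{A(t)+\sum_i\eps_iy_i(t)\Big\}.
\]
\end{lemma}

\begin{proof}
We replace $x_i$ by $y_i$ one index at a time, conditionally on the other signs,
so we may assume that $k=1$. Twice the left side is then
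\[
\sup_{t,t'}\big\{A(t)+A(t')+x_1(t)-x_1(t')\big\}
\le\sup_{t,t'}\big\{A(t)+A(t')+|y_1(t)-y_1(t')|\big\}.
\]
By symmetry in $t$ and $t'$, the absolute value can be dropped. What remains is
twice the right side.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ale} R. Alexander. Geometric methods in the study of irregularities of
distribution. \emph{Combinatorica} 10, 1990.
\bibitem{ADP} R. Aza\"is, B. Delyon, F. Portier. Integral estimation based on
Markovian design. arXiv:1609.01165.
\bibitem{BJ} N. Bansal, H. Jiang. Quasi-Monte Carlo beyond Hardy--Krause.
\emph{SODA}, 2025.
\bibitem{BS} D. Bilyk, S. Steinerberger. Regularizing random points by deleting
a few. arXiv:2501.13813.
\bibitem{CNN} M. Charikar, A. Newman, A. Nikolov. Tight hardness results for
minimizing discrepancy. \emph{SODA}, 2011.
\bibitem{DP13} B. Delyon, F. Portier. On the acceleration of some empirical
means with application to nonparametric regression. arXiv:1312.4497.
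\bibitem{DP16} B. Delyon, F. Portier. Integral approximation by kernel
smoothing. \emph{Bernoulli} 22, 2016.
\bibitem{Don} D. Donoho. Statistical estimation and optimal recovery.
\emph{Ann. Statist.} 22, 1994.
\bibitem{DFGR} R. Dwivedi, O. Feldheim, O. Gurel-Gurevich, A. Ramdas. The power
of online thinning in reducing discrepancy. arXiv:1608.02895.
\bibitem{DM} R. Dwivedi, L. Mackey. Kernel thinning. \emph{J. Mach. Learn.
Res.} 25, 2024.
\bibitem{EGO} M. Ehler, M. Gr\"af, C. Oates. Optimal Monte Carlo integration on
closed manifolds. arXiv:1707.04723.
\bibitem{EJJ} E. Ezeunala, A. V. Jha, H. Jiang. Quasi-Monte Carlo beyond
Hardy--Krause II: $(1+\eps)n$ samples suffice. arXiv:2609.10921.
\bibitem{HW} D. Hirshberg, S. Wager. Augmented minimax linear estimation.
\emph{Ann. Statist.} 49, 2021.
\bibitem{HM} H. Holzmann, A. Meister. Multivariate root-$n$-consistent smoothing
parameter free matching estimators and estimators of inverse density weighted
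expectations. arXiv:2407.08494.
\bibitem{IMR} R. Impagliazzo, C. Moore, A. Russell. An entropic proof of
Chang's inequality. \emph{SIAM J. Discrete Math.} 28, 2014.
\bibitem{KT} A. Kolmogorov, V. Tikhomirov. $\eps$-entropy and $\eps$-capacity of
sets in function spaces. \emph{Uspekhi Mat. Nauk} 14, 1959.
\bibitem{KNS} D. Krieg, E. Novak, M. Sonnleitner. Recovery of Sobolev functions
restricted to iid sampling. arXiv:2108.02055.
\bibitem{KS} D. Krieg, M. Sonnleitner. Random points are optimal for the
approximation of Sobolev functions. arXiv:2009.11275.
\bibitem{LT} M. Ledoux, M. Talagrand. \emph{Probability in Banach Spaces}.
Springer, 1991.
\bibitem{Lei} Y. Lei. Tusn\'ady's problem and online two-sample thinning.
arXiv:2611.08455.
\bibitem{LPSZ} R. Leluc, F. Portier, J. Segers, A. Zhuman. Speeding up Monte
Carlo integration: control neighbors for optimal convergence. arXiv:2305.06151.
\bibitem{LRS} T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss:
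localization through offset Rademacher complexity. \emph{COLT}, 2015.
\bibitem{Mat95} J. Matou\v sek. Tight upper bounds for the discrepancy of
half-spaces. \emph{Discrete Comput. Geom.} 13, 1995.
\bibitem{Mat99} J. Matou\v sek. \emph{Geometric Discrepancy}. Springer, 1999.
\bibitem{Men} S. Mendelson. Discrepancy, chaining and subgaussian processes.
\emph{Ann. Probab.} 39, 2011.
\bibitem{NSU} S. Neumayer, M. Sch\"afer, T. Ullrich. Random nodes with positive
weights: Richter--Tchakaloff rules and optimal positive quadrature.
arXiv:2610.32699.
\bibitem{Nik} A. Nikolov. Tighter bounds for the discrepancy of boxes and
polytopes. \emph{Mathematika} 63, 2017.
\bibitem{SV25} G. Smirnov, R. Vershynin. Thinning to improve two-sample
discrepancy. arXiv:2506.20932.
\bibitem{SV26} G. Smirnov, R. Vershynin. Random sets are close to
low-discrepancy sets. arXiv:2607.12263.
\bibitem{SU} M. Sonnleitner, M. Ullrich. On the power of iid information for
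linear approximation. arXiv:2310.12740.
\bibitem{Tal} M. Talagrand. The Glivenko--Cantelli problem. \emph{Ann. Probab.}
15, 1987.
\end{thebibliography}

\end{document}
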